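\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\such}{\mid}
\newcommand{\supp}[1]{\lvert #1 \rvert}
\newcommand{\dom}[1]{\mathrm{dom}(#1)}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\parto}{\rightharpoonup}
\newcommand{\sand}{\curlywedge}

\begin{document}
\title{A Short Proof of Stone Duality for\\
Skew Boolean Algebras with Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bauer and Cvetko-Vah that right-handed
  skew Boolean algebras with intersections, with all their homomorphisms, are
  dual to surjective étale maps between Boolean spaces. We first obtain the
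  étale space of an algebra~$A$ as a union of graphs of continuous maps into the
  Cantor cube~$2^A$. We then read off the dual of a homomorphism from a single
  formula. Beyond Stone's theorem for the commutative quotient, no theory of
  ideals or filters is needed. Finally, we deduce the duality for algebras which
  need not be right-handed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Marshall Stone~\cite{Stone} showed that every generalized Boolean algebra is the
lattice of compact open subsets of a locally compact zero-dimensional Hausdorff
space, called a \emph{Boolean space}. When subsets are replaced by partial
functions, meet and join cease to commute and we arrive at \emph{skew Boolean
  algebras}. Bauer and Cvetko-Vah~\cite{BC} carried Stone's duality over to the
skew Boolean algebras that have intersections. Their main theorem says that the
right-handed ones are dual to surjective étale maps between Boolean spaces. They
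build the dual space from prime ideals and congruences, relying on a description
of the latter by Bignall and Leech~\cite{BL}. Kudryavtseva~\cite{K}
independently obtained the duality for proper homomorphisms by means of prime
filters, and Kudryavtseva and Lawson~\cite{KL} reproved her result with
ultrafilters. There are extensions to strongly distributive skew
lattices~\cite{Priestley} and to difference-restriction algebras~\cite{BKM}; see
also~\cite{BJK} for a recent account of the representation by ultrafilters.

Our contribution is a shorter proof of the theorem of~\cite{BC}, for all
homomorphisms. An element $a$ of an algebra~$A$ has a \emph{support} $\supp{a}$
in the spectrum~$B$ of the commutative quotient of~$A$, and we represent $a$ by
the graph of the map
\begin{equation*}
  \supp{a} \to 2^A, \qquad x \mapsto \set{b \in A \such x \in \supp{a \cap b}}.
\end{equation*}
The dual space is the union of these graphs in $B \times 2^A$. Its topology is
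inherited from the product, so there is no base to construct and no separation
or continuity of the projection to prove. Nor do we have to classify any filters
or congruences. Homomorphisms are treated only between algebras of sections,
where preservation of~$\cap$ shows at once that the dual map is well defined and
bijective on fibers. This makes a second functor and the two natural
isomorphisms unnecessary.

Several ingredients are known. Our points are the classes used
in~\cite{BC,K,KL}, and the maps $k_x$ below are the components of the
cohomomorphisms used in~\cite{K}. Reading $\supp{a \cap b}$ as the truth value
of $a = b$ is the viewpoint of Boolean-valued sets, see Fourman and
Scott~\cite{FS}, and the plan of showing that the functor of sections is full
and faithful is also followed in~\cite{Priestley}. A product topology simplifies
the study of a different space in~\cite{K2}, where the idea is credited to the
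referee. We have not seen the embedding into $B \times 2^A$ used for the present
duality.

Section~\ref{sec:preliminaries} fixes the definitions.
Section~\ref{sec:commutative} states the two classical theorems which provide
supports, and derives the little algebra we need. In Section~\ref{sec:duality}
we prove the duality for right-handed algebras, and then the duality
of~\cite{BC} between arbitrary algebras and rectangular skew Boolean spaces.

\section{Preliminary definitions}
\label{sec:preliminaries}

We introduce the algebras first and the spaces second, keeping to the
terminology of~\cite{BC}. Set-theoretic difference is written~$-$.

\subsection{Skew Boolean algebras}
\label{sec:algebras}

A \emph{skew lattice} has two associative idempotent operations $\land$ and
$\lor$ which obey the absorption laws
\begin{equation*}
  a \land (a \lor b) = (b \lor a) \land a = a =
  a \lor (a \land b) = (b \land a) \lor a.
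\end{equation*}
In its \emph{natural partial order}, $a \leq b$ means $a \land b = b \land a =
a$. By absorption this is the same as $a \lor b = b \lor a = b$. A skew lattice
is \emph{right-handed} when it satisfies the equivalent identities $b \land a
\land b = a \land b$ and $a \lor b \lor a = a \lor b$.

A \emph{skew Boolean algebra with intersections}, or \emph{skew algebra}, is a
skew lattice with further operations $0$, $\setminus$ and $\cap$ such that
$\land$ distributes over~$\lor$ from both sides, $0$ is neutral for~$\lor$, the
element $a \cap b$ is the greatest lower bound of $a$ and~$b$ for~$\leq$, and
\begin{equation}
  \label{eq:complement}
  (a \setminus b) \land (a \land b \land a) = 0,
  \qquad
  (a \setminus b) \lor (a \land b \land a) = a.
\end{equation}
Homomorphisms are required to preserve all five operations.

For example, adjoin a new element to a set $X$ to get $X^0 = X \sqcup \set{0}$.
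Let $0$ be absorbing for $\land$ and neutral for $\lor$, and put
\begin{equation}
  \label{eq:primitive}
  u \land v = v, \qquad u \lor v = u \qquad (u, v \in X).
\end{equation}
For $u, v \in X^0$ let $u \setminus v = u$ if $v = 0$, let $u \cap v = u$ if $u
= v$, and let these operations give~$0$ in all other cases. Distinguishing zero
from non-zero arguments shows that $X^0$ is a right-handed skew algebra, in which
the elements of~$X$ are pairwise incomparable. Every injection $X \to Y$ extends
by $0 \mapsto 0$ to a homomorphism $X^0 \to Y^0$.

\subsection{Boolean spaces and étale maps}
\label{sec:spaces}

A \emph{copen} is a compact open set. The copens of a Boolean space are closed
sets, and they form a base. Call a partial map $g : X \parto Y$ between Boolean
spaces \emph{admissible} if it is continuous, its domain $\dom{g}$ is open, and
it is proper, meaning that inverse images of compact sets are compact.

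\begin{lemma}
  \label{lemma:admissible}
  Let $U$ range over a base of~$Y$ consisting of copens. A partial map $g : X
  \parto Y$ is determined by the sets $g^{-1}(U)$, and it is admissible if, and
  only if, they are all copen.
\end{lemma}

\begin{proof}
  The first claim holds because the base covers~$Y$ and separates its points.
  Suppose the sets $g^{-1}(U)$ are copen. Then $g$ is continuous with an open
  domain. A compact $K \subseteq Y$ is closed and is covered by finitely many
  $U_i$, so $g^{-1}(K)$ is a closed subset of the compact set $\bigcup_i
  g^{-1}(U_i)$. The converse is clear.
\end{proof}

A \emph{skew Boolean space} is a surjective étale map, or local homeomorphism,
$p : E \to B$ between Boolean spaces. We write $E_x = p^{-1}(x)$ for its fibers.
A \emph{copen section} is a copen $S \subseteq E$ on which $p$ is injective, and
its \emph{support} is the copen $\supp{S} = p(S)$. The copen sections form a
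base of~$E$, and by surjectivity their supports form a base of~$B$. We let
$S(x)$ be the point of $S$ above~$x$ if $x \in \supp{S}$, and $S(x) = 0$
otherwise.

The set $A_p$ of copen sections is thus a subset of $\prod_{x \in B} E_x^0$. The
pointwise operations are $0 = \emptyset$, intersection of sets, and
\begin{equation*}
  S \land T = T \cap p^{-1}(\supp{S}), \qquad
  S \setminus T = S - p^{-1}(\supp{T}), \qquad
  S \lor T = S \cup (T \setminus S).
\end{equation*}
They produce copen sections because $E$ is Hausdorff and inverse images of
supports are clopen. Hence $A_p$ is a right-handed skew algebra.

\section{Supports from the commutative case}
\label{sec:commutative}

In a skew lattice write $a \mathrel{\DD} b$ when $a \land b \land a = a$ and $b
\land a \land b = b$. We use two classical results. Leech's First Decomposition
Theorem~\cite{Leech} states that $\DD$ is a congruence for $\land$ and $\lor$
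whose quotient is a lattice. Stone's theorem~\cite{Stone} states that every
generalized Boolean algebra, i.e., every relatively complemented distributive
lattice with a least element, is isomorphic to the lattice of copens of a
Boolean space.

For a skew algebra~$A$ the lattice $A/\DD$ is distributive, has the class of~$0$
as its least element, and is relatively complemented by~\eqref{eq:complement}.
So there is a Boolean space $B$ and a surjection $a \mapsto \supp{a}$ from $A$
onto the copens of~$B$ such that $\supp{a} = \supp{b}$ is equivalent to $a
\mathrel{\DD} b$, and
\begin{equation*}
  \supp{0} = \emptyset, \quad
  \supp{a \land b} = \supp{a} \cap \supp{b}, \quad
  \supp{a \lor b} = \supp{a} \cup \supp{b}, \quad
  \supp{a \setminus b} = \supp{a} - \supp{b}.
\end{equation*}
The last equation follows from the others by~\eqref{eq:complement}. We call
$\supp{a}$ the \emph{support} of~$a$. Supports of copen sections obey the same
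four equations.

\begin{lemma}
  \label{lemma:algebra}
  The following hold in every skew algebra.
  \begin{enumerate}
  \item If $a \leq b$ and $\supp{a} = \supp{b}$ then $a = b$.
  \item If $a \leq a'$ and $b \leq b'$ then $a \land b \leq a' \land b'$.
  \item $\supp{a \cap b} \cap \supp{b \cap c} \subseteq \supp{a \cap c}$.
  \item If $a \leq b$ and $\supp{a} \cap \supp{c} = \emptyset$ then $a \leq b
    \lor c$ and $a \leq c \lor b$.
  \item $a \setminus b \leq a$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \begin{enumerate}
  \item Since $a \mathrel{\DD} b$ we have $b = b \land a \land b = a$.
  \item The order is expressed in terms of $\lor$, and by distributivity $\land$
    preserves $\lor$ in each argument.
  \item By (2), the element $(a \cap b) \land (b \cap c)$ lies below both $(a
    \cap b) \land b = a \cap b$ and $b \land (b \cap c) = b \cap c$. Hence it
    lies below $a \cap c$. Now take supports.
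  \item The elements $a \land c$ and $c \land a$ lie above $0$ and have empty
    support, so they equal~$0$ by~(1). By distributivity, the meet of $a$ with
    $b \lor c$ or $c \lor b$, in either order, is therefore~$a$.
  \item By (4) and \eqref{eq:complement}, $a \setminus b \leq (a \setminus b)
    \lor (a \land b \land a) = a$. \qedhere
  \end{enumerate}
\end{proof}

\section{Duality for skew algebras}
\label{sec:duality}

We show that every right-handed skew algebra is of the form~$A_p$, and that
every homomorphism between such algebras comes from exactly one morphism of
spaces.

\subsection{From algebras to spaces}
\label{sec:algebras-to-spaces}

Let $A$ be a skew algebra, right-handed or not, with supports in~$B$. For $x \in
B$ write $a \sim_x b$ when $x \in \supp{a \cap b}$. By
Lemma~\ref{lemma:algebra}(3) this is an equivalence relation on $\set{a \in A
  \such x \in \supp{a}}$. We regard the class $[a]_x$ of~$a$ as a point of the
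power set $2^A$, equipped with the product topology, and define
\begin{equation*}
  M_a = \set{(x, [a]_x) \such x \in \supp{a}},
  \qquad
  E = \bigcup_{a \in A} M_a \subseteq B \times 2^A.
\end{equation*}
Give $E$ the subspace topology and let $p : E \to B$ be the first projection.

\begin{proposition}
  \label{prop:space}
  The map $p$ is a skew Boolean space, and $M_a$ is a copen section with support
  $\supp{a}$.
\end{proposition}

\begin{proof}
  The map $x \mapsto [a]_x$ is continuous on $\supp{a}$, because its $b$-th
  coordinate is the characteristic function of the clopen set $\supp{a \cap b}$.
  So $p$ maps its graph $M_a$ homeomorphically onto the copen $\supp{a}$. Also
  $M_a = \set{(x, F) \in E \such a \in F}$ is open in~$E$. As the sets $M_a$
  cover~$E$ and their supports cover~$B$, the space $E$ is locally compact and
  $p$ is étale and onto. Finally, $E$ is Hausdorff and zero-dimensional because
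  $B \times 2^A$ is.
\end{proof}

Two sections $M_a$ and $M_b$ meet above $x$ exactly when $a \sim_x b$. Hence
\begin{equation}
  \label{eq:agreement}
  \supp{M_a \cap M_b} = \supp{a \cap b},
  \qquad\text{and so}\qquad
  a \leq b \implies M_a \subseteq M_b.
\end{equation}

\begin{proposition}
  \label{prop:representation}
  The map $a \mapsto M_a$ is a bijection from $A$ onto $A_p$ which satisfies
  $M_0 = \emptyset$ and
  \begin{align*}
    M_{a \cap b} &= M_a \cap M_b, &
    M_{a \setminus b} &= M_a \setminus M_b, \\
    M_{b \land a \land b} &= M_a \land M_b, &
    M_{a \lor b \lor a} &= M_a \lor M_b.
  \end{align*}
  In particular, it is an isomorphism when $A$ is right-handed.
\end{proposition}

\begin{proof}
  The two sides of each identity are sections with the same support, so one
  inclusion suffices. By~\eqref{eq:agreement} the inclusions follow,
  respectively, from
  \begin{equation*}
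    a \cap b \leq a, b, \qquad
    a \setminus b \leq a, \qquad
    b \land a \land b \leq b, \qquad
    a,\, b \setminus a \leq a \lor b \lor a.
  \end{equation*}
  These hold by the definition of~$\cap$, by idempotency, and by
  Lemma~\ref{lemma:algebra}(4,5). In particular, the sections $M_a$ form a
  subalgebra of~$A_p$.

  If $M_a = M_b$ then $\supp{a} = \supp{a \cap b} = \supp{b}$, hence $a = a \cap
  b = b$ by Lemma~\ref{lemma:algebra}(1). For surjectivity, cover a copen
  section $S$ by finitely many $M_{a_i}$ and choose $c_i \in A$ with $\supp{c_i}
  = \supp{S \cap M_{a_i}}$. Then $S \cap M_{a_i} = M_{c_i} \land M_{a_i}$ belongs
  to the subalgebra. So does $S$, because the join of subsets of a single
  section is their union.
\end{proof}

\subsection{From spaces to algebras}
\label{sec:spaces-to-algebras}

Let $p : E \to B$ and $p' : E' \to B'$ be any skew Boolean spaces. A
\emph{morphism} $(g,h) : p \to p'$ consists of admissible maps $g : E \parto E'$
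and $h : B \parto B'$ such that $g$ is defined only above $\dom{h}$, and maps
$E_x \cap \dom{g}$ bijectively onto $E'_{h(x)}$ for each $x \in \dom{h}$.
Morphisms are composed componentwise. These are the morphisms of~\cite{BC}, where
they are drawn as commutative squares. The equation $p' \circ g = h \circ p$ is
understood on $\dom{g}$, which may be smaller than $p^{-1}(\dom{h})$, as happens
for the dual of the inclusion $\set{1}^0 \to \set{1,2}^0$.

To give $g$ as a map of sets is to give its fiberwise inverses, which are
injections $k_x : E'_{h(x)} \to E_x$ for $x \in \dom{h}$. We extend them by
$k_x(0) = 0$. Then for every $S \in A_{p'}$ the set $g^{-1}(S)$ has at most one
point in each fiber, namely
\begin{equation}
  \label{eq:formula}
  g^{-1}(S)(x) =
  \begin{cases}
    k_x(S(h(x))) & \text{if $x \in \dom{h}$,} \\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}
It is copen because $g$ is admissible. Since the operations are pointwise and
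each $k_x$ is a homomorphism, $g^{-1} : A_{p'} \to A_p$ is a homomorphism.
Inverse images respect identities and composition, so we have a contravariant
functor $p \mapsto A_p$, $(g,h) \mapsto g^{-1}$. To see that it is full, we
use~\eqref{eq:formula} as a definition of~$k_x$.

\begin{proposition}
  \label{prop:fully-faithful}
  Every homomorphism $f : A_{p'} \to A_p$ equals $g^{-1}$ for exactly one
  morphism $(g,h) : p \to p'$.
\end{proposition}

\begin{proof}
  By~\eqref{eq:formula}, such a morphism must satisfy
  \begin{equation}
    \label{eq:inverse-images}
    h^{-1}(\supp{S}) = \supp{f(S)}
    \qquad\text{and}\qquad
    g^{-1}(S) = f(S)
  \end{equation}
  for all $S \in A_{p'}$. By Lemma~\ref{lemma:admissible}, at most one pair of
  partial maps does so, and they are automatically admissible.

  We find $h$ by the usual compactness argument. Let $\dom{h}$ be the union of
  the sets $\supp{f(T)}$, and suppose $x \in \supp{f(T)}$. The compact sets
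  $\supp{S}$ for which $x \in \supp{f(S)}$ are non-empty and closed under binary
  intersections, because $f$ preserves $0$ and~$\land$. Let $h(x)$ be a point
  common to all of them. If $x \notin \supp{f(S)}$ then $x \in \supp{f(T
    \setminus S)}$, so $h(x) \in \supp{T \setminus S}$ and $h(x) \notin
  \supp{S}$. This proves the first equation in~\eqref{eq:inverse-images}.

  Now let $y = h(x)$, and let $S$ and $T$ be copen sections whose supports
  contain~$y$. Then $f(S)(x)$ and $f(T)(x)$ are points of $E_x$, and
  \begin{multline*}
    S(y) = T(y)
    \iff y \in \supp{S \cap T} \\
    \iff x \in \supp{f(S) \cap f(T)}
    \iff f(S)(x) = f(T)(x).
  \end{multline*}
  Every point of $E'_y$ lies on a copen section, so $k_x(S(y)) = f(S)(x)$ is a
  well-defined injection $E'_y \to E_x$. Let $g$ be the partial map whose
  fiberwise inverses are the~$k_x$. Then $g^{-1}(S) = f(S)$
  by~\eqref{eq:formula} and the first equation in~\eqref{eq:inverse-images}.
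  Thus $(g,h)$ is the required morphism.
\end{proof}

\subsection{Duality for right-handed algebras}
\label{sec:right-handed}

The functor $p \mapsto A_p$ is essentially surjective by
Propositions~\ref{prop:space} and~\ref{prop:representation}, and it is full and
faithful by Proposition~\ref{prop:fully-faithful}. A functor with these
properties is an equivalence~\cite[IV.4]{MacLane}, which gives the main theorem
of~\cite{BC}.

\begin{theorem}
  \label{th:right-handed}
  Taking copen sections is a dual equivalence between the category of skew
  Boolean spaces and the category of right-handed skew Boolean algebras with
  intersections and all their homomorphisms.
\end{theorem}

\subsection{Duality for arbitrary skew algebras}
\label{sec:general}

Without right-handedness, Proposition~\ref{prop:representation} still recovers
the elements of~$A$, and it remains only to record the meet on the fibers. A
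\emph{rectangular band} is a set $X$ with an associative idempotent operation
$\sand$ such that $u \sand v \sand w = u \sand w$. If we
replace~\eqref{eq:primitive} by $u \land v = u \sand v$ and $u \lor v = v \sand
u$, then $X^0$ is again a skew algebra, by the same case distinction. Injective
homomorphisms of bands extend to homomorphisms of these algebras.

A \emph{rectangular skew Boolean space} is a skew Boolean space $p : E \to B$
with a continuous map ${\sand} : E \times_B E \to E$ over~$B$ that makes each
fiber a rectangular band. Its morphisms are those $(g,h)$ for which $\dom{g}$ is
closed under $\sand$ and $g$ preserves~$\sand$. Equivalently, every $k_x$
preserves~$\sand$.

From now on $\land$ and $\lor$ on copen sections are computed pointwise from the
bands~$E_x$. The set $S \land T$ is the image of the continuous section $x
\mapsto S(x) \sand T(x)$ defined on the copen $\supp{S} \cap \supp{T}$. It is
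therefore compact, and it is open because $p$ is étale. Hence
\begin{equation}
  \label{eq:join}
  S \lor T = (S \setminus T) \cup (T \setminus S) \cup (T \land S)
\end{equation}
is a copen section too, and we obtain a skew algebra $A_{p,\sand}$. The meet and
join of~$A_p$ are expressed in it by the terms $T \land S \land T$ and $S \lor T
\lor S$.

\begin{theorem}
  \label{th:general}
  Taking copen sections is a dual equivalence between the category of
  rectangular skew Boolean spaces and the category of skew Boolean algebras with
  intersections and all their homomorphisms.
\end{theorem}

\begin{proof}
  Formula~\eqref{eq:formula} shows as before that a morphism $(g,h)$ yields a
  homomorphism~$g^{-1}$. Conversely, a homomorphism $f : A_{p',\sand} \to
  A_{p,\sand}$ preserves the two terms above, so it is a homomorphism $A_{p'} \to
  A_p$. By Proposition~\ref{prop:fully-faithful} it is $g^{-1}$ for a unique
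  morphism $(g,h) : p \to p'$. Evaluating $f(S \land T) = f(S) \land f(T)$
  at~$x$ shows that $k_x$ preserves~$\sand$. Thus the functor is full and
  faithful.

  Given a skew algebra $A$, take $p$ from Section~\ref{sec:algebras-to-spaces}
  and define
  \begin{equation*}
    M_a(x) \sand M_b(x) = M_{a \land b}(x)
    \qquad (x \in \supp{a} \cap \supp{b}).
  \end{equation*}
  This is well defined. Indeed, if $a \sim_x a'$ and $b \sim_x b'$ then $(a \cap
  a') \land (b \cap b')$ has $x$ in its support, and by
  Lemma~\ref{lemma:algebra}(2) it lies below $a \land b$ and $a' \land b'$, so
  that $a \land b \sim_x a' \land b'$. The operation is continuous because on the
  open set $M_a \times_B M_b$ it is the projection to~$B$ followed by the
  continuous map $x \mapsto M_{a \land b}(x)$. It inherits associativity and
  idempotency from~$\land$, and $a \land b \land a \leq a$ gives $u \sand v \sand
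  u = u$. Consequently
  \begin{equation*}
    u \sand v \sand w =
    u \sand v \sand (w \sand u \sand w) =
    (u \sand (v \sand w) \sand u) \sand w =
    u \sand w.
  \end{equation*}

  The bijection $a \mapsto M_a$ preserves $0$, $\cap$ and $\setminus$ by
  Proposition~\ref{prop:representation}, and $\land$ by construction. Finally,
  $a \setminus b$ and $b \setminus a$ lie below $a \lor b$ by
  Lemma~\ref{lemma:algebra}(4,5), and $b \land a$ does so by absorption. From
  \eqref{eq:agreement} and~\eqref{eq:join} we get $M_a \lor M_b \subseteq M_{a
    \lor b}$, and equality holds because the supports agree. Therefore $A$ is
  isomorphic to $A_{p,\sand}$.
\end{proof}

\end{document}
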